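\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyps}[theo]{Hypotheses}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp maximal inequalities and Riesz transform bounds]{Sharp maximal inequalities and Riesz transform bounds for vector-valued magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
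\keywords{Magnetic Schr\"odinger systems, maximal inequalities, Riesz transforms, Lorentz spaces, best constants}
\subjclass[2020]{35J47, 47D08, 42B20, 42B37}

\begin{abstract}
Let $A=-\Delta_a+V$, where $a\in L^2_{\rm loc}(\R^d;\R^d)$ and $V$ is a nonnegative symmetric matrix with locally integrable entries. When the ratio of the extreme eigenvalues of $V$ is at most $\kappa$, we find the best constants in the $L^1$-maximal inequalities and the best power of $\kappa$ in the $L^p$ ones. With no condition on the eigenvalues, we prove that $(-\Delta_a)^{1/2}A^{-1/2}$ maps $L^1$ into the Lorentz space $L^{1,2}$, and that $V^\alpha A^{-\alpha}$, $0<\alpha\le\frac12$, maps $L^1$ into $L^{1,1/\alpha}$. For $\alpha>\frac12$ a factor $\kappa^{\alpha-1/2}$ appears. The resulting $L^p$-bounds have the optimal order in both $p$ and $\kappa$ when $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

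Maximal inequalities and Riesz transforms for magnetic Schr\"odinger operators acting on $\C^m$-valued functions were investigated by Addona, Leone, Lorenzi, Ouhabaz and Rhandi \cite{ALLOR}, following the work \cite{ALLR} on maximal inequalities without magnetic field. Their estimates are reduced to scalar ones through the diamagnetic inequality. For this reason they assume that the largest eigenvalue of the electric potential is at most $\kappa$ times the smallest one.

Here we determine the true role of $\kappa$ in each of these estimates. Some of them hold without the assumption, and for the others we find the optimal dependence on $\kappa$. We also prove endpoint estimates which are stronger than weak type $(1,1)$ and which give the exact growth of the $L^p$-norms as $p$ tends to $1$.

Write $\nabla_a=\nabla-ia$ and $\Delta_a=-\nabla_a^*\nabla_a$, and let $\lambda_V(x)$ and $\Lambda_V(x)$ be the smallest and the largest eigenvalue of $V(x)$. We use three nonnegative self-adjoint operators, all defined by their forms.
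\begin{description}
\item[$A$] the operator $-\Delta_a+V$ on $L^2(\R^d;\C^m)$;
\item[$L$] the operator $-\Delta_a$ on the same space;
\item[$H$] the scalar operator $-\Delta+\lambda_V$.
\end{description}
The generator of $(e^{-tA})_{t\ge0}$ on $L^p$ is denoted by $-A_p$. Our only standing assumptions are the following.

\begin{hyps}\label{hyp}
\begin{enumerate}[\rm (i)]
\item $a\in L^2_{\rm loc}(\R^d;\R^d)$.
\item $V\in L^1_{\rm loc}(\R^d;\R^{m\times m})$, and $V(x)$ is symmetric and nonnegative for almost every $x$.
\end{enumerate}
\end{hyps}

Let $\cV_\infty$ be the class of all such $V$. For $\kappa\in[1,\infty)$ put
\[
\cV_\kappa=\{V\in\cV_\infty:\Lambda_V\le\kappa\lambda_V\text{ a.e.}\},\qquad c_\kappa=\frac{\kappa+1}{2\sqrt\kappa}\le\sqrt\kappa .
\]
If $B$ is one of $\nabla_a$, $L^{1/2}$, $V^\alpha$, then $\|BA^{-\alpha}\|_{X\to Y}$ denotes the least $N\in[0,\infty]$ such that
\[
\|B(\eps+A)^{-\alpha}f\|_Y\le N\|f\|_X,\qquad \eps>0,\quad f\in L^1\cap L^\infty .
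\]
We write $\|BA^{-\alpha}\|_{p\to p}$ when $X=Y=L^p$. The Riesz transforms of \cite{ALLOR} are limits of these operators as $\eps\to0$, in $L^2$ or almost everywhere, so they inherit our upper bounds by Fatou's lemma. Conversely, the binomial series shows that $A^\alpha(\eps+A)^{-\alpha}=(1-\eps(\eps+A)^{-1})^\alpha$ has norm at most $2$ on $L^p$ for $0<\alpha\le1$. Hence an inequality $\|Bu\|_p\le N\|A^\alpha u\|_p$ implies $\|BA^{-\alpha}\|_{p\to p}\le2N$.

In the next statement, a power with exponent zero equals $1$, even if its base is $0$ or $\infty$.

\begin{theo}\label{main}
Let $\kappa\in[1,\infty]$ and $V\in\cV_\kappa$.
\begin{enumerate}[\rm (a)]
\item {\bf The $L^1$-maximal inequality.} If $\kappa<\infty$, then
\[
\|Vu\|_1\le c_\kappa\|A_1u\|_1,\qquad \|\Delta_au\|_1\le(1+c_\kappa)\|A_1u\|_1,\qquad u\in D(A_1).
\]
\item {\bf The $L^p$-maximal inequality.} Let $\kappa<\infty$ and $\lambda_V\in B_q$ with $1<q<\infty$, and let $b_q=\|\lambda_VH^{-1}\|_{q\to q}$ be the constant in the scalar inequality. If $1\le p\le q$, $\theta=q'/p'$ and $N=b_q^\theta\,\kappa^{\max\{1/2,\theta\}}$, then
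\[
\|Vu\|_p\le N\|A_pu\|_p,\qquad \|\Delta_au\|_p\le(1+N)\|A_pu\|_p,\qquad u\in D(A_p).
\]
\item {\bf First-order Riesz transform.} The operators $\nabla_aA^{-1/2}$ and $L^{1/2}A^{-1/2}$ are of weak type $(1,1)$ with constants $2$ and $4$, and their $L^p$-norms are at most $C/(p-1)$ for $1<p\le2$. Moreover,
\begin{align}
\|L^{1/2}A^{-1/2}\|_{L^1\to L^{1,2}}&\le C_d,\label{S-end}\\
\|L^{1/2}A^{-1/2}\|_{p\to p}&\le C_d\min\{\kappa,p'\}^{1/2},\qquad 1\le p\le2,\label{S-p}
\end{align}
and $\|L^{1/2}A^{-1/2}\|_{1\to1}\le1+c_\kappa$ if $\kappa<\infty$.
\item {\bf Zero-order Riesz transform.} For $0<\alpha<1$ and $1\le p\le1/\alpha$,
\begin{align}
\|V^\alpha A^{-\alpha}\|_{L^1\to L^{1,1/\alpha}}&\le C_\alpha\,\kappa^{(\alpha-\frac12)_+},\label{V-end}\\
\|V^\alpha A^{-\alpha}\|_{p\to p}&\le C_\alpha\,\frac{\kappa^{(\alpha-\frac12)_+}}{(p-1)^{1-\alpha}(1-\alpha p)^{(1-2\alpha)_+}}.\label{V-p}
\end{align}
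\end{enumerate}
The constant $C$ is absolute, $C_d$ depends only on $d$, and $C_\alpha$ only on $\alpha$.
\end{theo}

These bounds are optimal even without a magnetic field.

\begin{theo}\label{sharp}
Let $a=0$ and fix $m\ge2$ and $d\ge1$.
\begin{enumerate}[\rm (a)]
\item Both constants in Theorem \ref{main}(a) are best possible, for every $\kappa$.
\item The exponent of $\kappa$ in Theorem \ref{main}(b) cannot be lowered, even at the cost of a factor depending on $d$, $m$, $p$, $q$ and $[\lambda_V]_{B_q}$.
\item If $d\ge3$, then the supremum over $\cV_\kappa$ of the left-hand side of \eqref{S-p} is comparable to the right-hand side, with constants depending only on $d$. On $\cV_\infty$, the index $2$ in \eqref{S-end} cannot be lowered.
\item If $d\ge3$, then the same holds for \eqref{V-p}, with constants depending only on $d$ and $\alpha$, and the supremum is infinite for $1/\alpha<p<\infty$. The index $1/\alpha$ in \eqref{V-end} cannot be lowered.
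\end{enumerate}
Whenever one of these suprema is infinite, the norm is infinite for a single $V\in\cV_\kappa$.
\end{theo}

For comparison, the constants in (a) are $\kappa$ and $\kappa+1$ in \cite{ALLOR}, and those in (b) are linear in $\kappa$. The first-order transforms are treated there for $\kappa<\infty$, $a\in L^r_{\rm loc}$ with $r>2$ and $\operatorname{div}a\in L^s_{\rm loc}$ with $s>1$, and the $L^1$-bound is $1+\kappa$. The zero-order transforms are treated for $\kappa<\infty$, $1<p\le2$ and $\alpha\le1/p$, with no endpoint estimate.

The scalar maximal inequalities are due to Kato \cite{Kato} for $p=1$, and to Shen \cite{Shen} and Auscher and Ben Ali \cite{AB} for $p>1$. Addona, Leone and Lorenzi \cite{ALL} obtain maximal inequalities for matrix potentials with a dominant diagonal, and show that they can fail without such a condition. For scalar potentials, first-order transforms were studied in \cite{Sikora,DOY}, the operator $(-\Delta)^{1/2}H^{-1/2}$ by Dziuba\'nski \cite{Dz1}, and the zero-order transforms by Kucharski and Wr\'obel \cite{KW}. We use the perturbation formula of \cite{Dz1} and the interpolation scheme of \cite{KW}. When $d=m=1$, the operator $V^{1/2}H^{-1/2}$ is uniformly bounded on $L^1$ \cite{Dz2}, so Theorem \ref{sharp}(d) needs some restriction on $d$. For $a=0$, Ouhabaz \cite{O1} bounds $\nabla A^{-1/2}$ without comparing eigenvalues, with constants depending on $d$.

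Our endpoint estimates start from the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. It was extended to sub-Markovian semigroups in \cite{CJLL}, and vector-valued and dominated versions appear in \cite{He,BS}. Ouhabaz \cite{O2} applies it to elliptic and magnetic Schr\"odinger operators, and obtains in particular the weak type constant $2$ for the scalar zero-order transform with $\alpha=\frac12$. The bound for $\nabla_aA^{-1/2}$ in (c) follows by the argument of these papers, and we claim no novelty for it.

To go beyond weak type, we apply the decomposition at all dyadic levels in succession and keep track of the $L^1$-mass lost at each step. These losses add up to at most $\|f\|_1$. We show that each loss controls the defect in a diamagnetic inequality, and that the defects control both $V^\alpha u$ and $(A^{1/2}-L^{1/2})u$. The dimension enters the upper bounds in (c) and (d) only through Proposition \ref{compare}. We do not know whether $C_d$ in \eqref{S-end} and \eqref{S-p} can be replaced by an absolute constant.

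\subsection*{Organization of the paper}
Section \ref{sec2} recalls the properties of $A$ and reduces matters to bounded potentials. Section \ref{sec3} contains the defect estimates and the decomposition. Parts (a) and (b) of both theorems are proved in Section \ref{sec4}, part (c) in Section \ref{sec5} and part (d) in Section \ref{sec6}. The appendix contains auxiliary lemmas and the proof of the last assertion of Theorem \ref{sharp}.

\subsection*{Notation}
Euclidean norms and Lebesgue measure are denoted by $|\cdot|$, the pointwise inner product by $\ip\cdot\cdot$, and that of $L^2$ by $(\cdot,\cdot)$. We omit the codomain of function spaces, and integrals without limits are over $\R^d$. Functions of $(t,x)$ are taken in jointly measurable versions. The exponent conjugate to $p$ is $p'$. The kernel of $e^{t\Delta}$ is $\Phi_t$. We fix $\chi\in C_c^\infty$ with $\one_{B(1)}\le\chi\le\one_{B(2)}$, where $B(r)=\{|x|<r\}$, and set $\chi_R=\chi(\cdot/R)$.

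A positive function $w$ belongs to $B_q$ if $(|Q|^{-1}\int_Qw^q)^{1/q}\le c|Q|^{-1}\int_Qw<\infty$ for all cubes $Q$ with sides parallel to the axes. The least such $c$ is $[w]_{B_q}$. If $F^*$ is the decreasing rearrangement of $|F|$, then
\[
\|F\|_{1,r}^r=\int_0^\infty(sF^*(s))^r\frac{ds}s=\int_0^\infty\big(s\,|\{|F|>s\}|\big)^r\frac{ds}s,
\]
with the usual change for $r=\infty$. For $0<\alpha<1$ we have
\begin{equation}\label{lorentz}
|F|\le M^{1-\alpha}J^\alpha\quad\Longrightarrow\quad\|F\|_{1,1/\alpha}\le2\|M\|_{1,\infty}^{1-\alpha}\|J\|_1^\alpha,
\end{equation}
because $F^*(2s)\le M^*(s)^{1-\alpha}J^*(s)^\alpha$.

\section{Magnetic Schr\"odinger systems}\label{sec2}

The form of $A$ is $\fa(u,v)=(\nabla_au,\nabla_av)+(V^{1/2}u,V^{1/2}v)$. Its domain consists of the $u\in L^2$ with $\nabla_au,V^{1/2}u\in L^2$. We take the following facts from \cite[Sections 2 and 3]{ALLOR}, where they are proved under Hypotheses \ref{hyp} alone.

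\begin{prop}\label{facts}
\begin{enumerate}[\rm (i)]
\item The form $\fa$ is closed and $C_c^\infty$ is a core. If $u,\nabla_au\in L^2$, then $u\in W^{1,1}_{\rm loc}$, $|u|\in H^1$, $|u|\nabla|u|=\re\ip{\nabla_au}u$ and $|\nabla|u||\le|\nabla_au|$.
\item The operators $e^{-tA}$ have integral kernels, define consistent strongly continuous contraction semigroups on $L^p$ for $1\le p<\infty$, and satisfy
\begin{equation}\label{dia}
|e^{-tA}f|\le e^{-tH}|f|\le e^{t\Delta}|f|.
\end{equation}
\end{enumerate}
\end{prop}

In particular, $\nabla_au=0$ almost everywhere on $\{u=0\}$. For $u\in D(A_p)$, the symbol $\Delta_au$ stands for $Vu-A_pu$. This is the distributional magnetic Laplacian on the core $(1+A_p)^{-1}C_c^\infty$, from which it is extended by density in \cite{ALLOR}.

We shall use the ground state substitution in the following form. Let $u\in D(\fa)$ and $0\le h\in H^1$, with $|u|$ bounded by a multiple of $h$. For $\eta>0$, the function $\xi=u/(h+\eta)$ is bounded and belongs to $D(\fa)$, and $|\xi|^2$ belongs to the form domain of $H$. Since $\nabla_au=(h+\eta)\nabla_a\xi+\xi\nabla h$,
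\begin{equation}\label{ground}
2\re\fa(u,\xi)-\int\nabla h\cdot\nabla|\xi|^2=2\int(h+\eta)\big(|\nabla_a\xi|^2+\ip{V\xi}\xi\big).
\end{equation}

We call $V$ \emph{regular} if it is bounded and $\lambda_V$ is bounded below by a positive constant. In this case $A$ is invertible.

\begin{lemma}\label{reduce}
Let $0<\alpha\le1$ and $B=V^\alpha$, or let $\alpha=\frac12$ and $B\in\{\nabla_a,L^{1/2}\}$. Let $Y$ be a Lebesgue or Lorentz space. If $\|BA^{-\alpha}f\|_Y\le N\|f\|_p$ for all regular $V\in\cV_\kappa$ and all $f\in L^1\cap L^\infty$, then $\|BA^{-\alpha}\|_{L^p\to Y}\le N$ for all $V\in\cV_\kappa$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. The potentials $V_n=\min\{V,n\}+\eps$, defined by functional calculus, are regular, belong to $\cV_\kappa$ and increase to $V+\eps$. By monotone convergence of forms \cite{Simon}, the corresponding operators $A_n$ converge to $\eps+A$ in the strong resolvent sense. Thus $u_n=A_n^{-\alpha}f$ tends to $u=(\eps+A)^{-\alpha}f$ in $L^2$, and almost everywhere along a subsequence. Since $|V^\alpha u|\le|(V+\eps)^\alpha u|$, Fatou's lemma settles the case $B=V^\alpha$.

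If $\alpha=\frac12$, the pairs $(\nabla_au_n,V_n^{1/2}u_n)$ converge weakly in $L^2$ to $(\nabla_au,(V+\eps)^{1/2}u)$. They and their limit all have norm $\|f\|_2$, so the convergence is strong. Hence $Bu_n\to Bu$ in $L^2$ for $B=\nabla_a$ and $B=L^{1/2}$, and Fatou's lemma applies again.
\end{proof}

\section{Defects in the diamagnetic inequality and consequences}\label{sec3}

Throughout this section $V$ is regular. The first lemma is Kato's argument \cite{Kato}, with the whole matrix $V$ retained in place of $\lambda_V$. Quotients by $|f_t|$ are set to zero where $f_t=0$.

\begin{lemma}\label{diss}
Let $f\in L^1\cap L^2$ and $f_t=e^{-tA}f$. Then $J_f=\int_0^\infty\ip{Vf_t}{f_t}|f_t|^{-1}dt$ satisfies $\|J_f\|_1\le\|f\|_1$.
\end{lemma}

\begin{proof}
Put $\rho_t=(|f_t|^2+\eta^2)^{1/2}$. For $t>0$, Proposition \ref{facts}(i) gives
\[
-\frac d{dt}\int(\rho_t-\eta)=\re\fa(f_t,f_t/\rho_t)
=\int\Big(\frac{|\nabla_af_t|^2}{\rho_t}-\frac{|f_t|^2|\nabla|f_t||^2}{\rho_t^3}+\frac{\ip{Vf_t}{f_t}}{\rho_t}\Big)\ge\int\frac{\ip{Vf_t}{f_t}}{\rho_t}.
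\]
Integrate in $t$, use $0\le\rho_t-\eta\le|f_t|$, and let $\eta\to0$.
\end{proof}

Next we show that the defect in the $L^2$-diamagnetic inequality for $A^\alpha$ controls $V^\alpha u$.

\begin{lemma}\label{defect}
Let $0<\alpha\le\frac12$ and $u\in D(A^\alpha)$. Then $|u|\in D((-\Delta)^\alpha)$. If moreover $|A^\alpha u|\le3\lambda$, then there is $G\ge0$ such that
\[
\int G\le\|A^\alpha u\|_2^2-\|(-\Delta)^\alpha|u|\|_2^2,\qquad |V^\alpha u|^2\le4G+C_\alpha G^{2\alpha}\lambda^{2-4\alpha}.
\]
\end{lemma}

\begin{proof}
For $\alpha=\frac12$ take $G=\ip{Vu}u$. From now on let $\beta=2\alpha<1$.

\emph{Step 1.} For a nonnegative self-adjoint operator $B$ on a Hilbert space, set
\[
K_B(t,u)=\min_w\big(\|u-w\|^2+t\|B^{1/2}w\|^2\big).
\]
By the spectral theorem, the minimum is attained at $w=(1+tB)^{-1}u$, and
\begin{equation}\label{Kfun}
\|B^\alpha u\|^2=\frac{\sin\pi\beta}\pi\int_0^\infty K_B(t,u)\,t^{-1-\beta}dt,
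\end{equation}
the integral being finite exactly when $u\in D(B^\alpha)$. Put $w_t=(1+tA)^{-1}u$ and
\[
g_t=|u-w_t|^2-(|u|-|w_t|)^2+t\ip{Vw_t}{w_t}\ge0,\qquad G=\frac{\sin\pi\beta}\pi\int_0^\infty g_t\,t^{-1-\beta}dt.
\]
Using $|w_t|$ as a competitor, we get $K_{-\Delta}(t,|u|)+\int g_t\le K_A(t,u)$. By \eqref{Kfun}, this proves that $|u|\in D((-\Delta)^\alpha)$ and gives the bound for $\int G$.

\emph{Step 2.} With $B=tA$, we have
\[
u-w_t=t^\alpha\,\frac{\sin\pi\alpha}\pi\int_0^\infty r^{-\alpha}B(r+B)^{-1}(1+B)^{-1}A^\alpha u\,dr.
\]
By \eqref{dia}, the operator $B(r+B)^{-1}(1+B)^{-1}$ has $L^\infty$-norm at most $2\min\{1,1/r\}$. Hence $|u-w_t|\le12\lambda t^\alpha$.

Fix $x$ with $u(x)\ne0$ and define $\tau$ by $24\lambda\tau^\alpha=|u(x)|$. All functions below are evaluated at $x$. For $t<\tau$ we have $|w_t|\ge|u|/2$. The vector $z=|u|w_t/|w_t|$ satisfies
\[
|u-z|^2=\frac{|u|}{|w_t|}\big(|u-w_t|^2-(|u|-|w_t|)^2\big).
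\]
Therefore $K(t):=K_{V(x)}(t,u(x))\le|u-z|^2+t\ip{Vz}z\le4g_t$ for almost every $t<\tau$. In \eqref{Kfun} for the matrix $V(x)$, the interval $(0,\tau)$ thus contributes at most $4G$.

Since $K(t)/t$ is nonincreasing, it also follows that $b:=K(\tau)/\tau\le C_\alpha G\tau^{\beta-1}$, and that $K(t)\le\min\{bt,|u|^2\}$ for $t>\tau$. So the interval $(\tau,\infty)$ contributes at most
\[
C_\alpha b^\beta|u|^{2-2\beta}\le C_\alpha G^\beta\big(|u|^2\tau^{-\beta}\big)^{1-\beta}=C_\alpha G^\beta(24\lambda)^{2-2\beta}.\qedhere
\]
\end{proof}

In $L^2$, the defect for $L^{1/2}$ is obviously smaller than the defect for $A^{1/2}$. The next result is an $L^1$-counterpart of this fact.

\begin{prop}\label{compare}
Let $u\in L^1\cap D(\fa)$, and let $\sigma$ be measurable with $|\sigma|=1$ and $u=|u|\sigma$. For $B\in\{A,L\}$ the function
\[
\nu_B=\re\ip{B^{1/2}u}\sigma-(-\Delta)^{1/2}|u|
\]
is nonnegative. If $\nu_A,\nu_L\in L^1$, then $\|\nu_L\|_1\le C_d\|\nu_A\|_1$.
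\end{prop}

\begin{proof}
Assume $u\neq0$, and put $P_t=e^{t\Delta}|u|>0$ and $\xi_t^B=e^{-tB}u/P_t$. By \eqref{dia}, $|\xi^B_t|\le1$.

\emph{Step 1.} The formula
\begin{equation}\label{sqrt}
B^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tB}u)\,t^{-3/2}dt,\qquad u\in D(B^{1/2}),
\end{equation}
holds as an improper integral in $L^2$. Applying it also to $-\Delta$ and $|u|$, we obtain
\[
2\sqrt\pi\,\nu_B=\int_0^\infty P_t\big(1-\re\ip{\xi^B_t}\sigma\big)t^{-3/2}dt\ge0 .
\]
Consequently,
\begin{equation}\label{deltaB}
4\sqrt\pi\,\|\nu_B\|_1=\int_0^\infty\delta_B(t)\,t^{-3/2}dt,\qquad\delta_B(t):=\int P_t\big(1-|\xi_t^B|^2+|\xi_t^B-\sigma|^2\big).
\end{equation}
Let $u_t=e^{-tB}u$. By \eqref{ground},
\[
\frac d{dt}\int\frac{|u_t|^2}{P_t+\eta}\le-2\int(P_t+\eta)\Big|\nabla_a\frac{u_t}{P_t+\eta}\Big|^2 .
\]
The differentiation is legitimate because $(z,s)\mapsto|z|^2/(s+\eta)$ has bounded second derivatives on $\{|z|\le s\}$. Integrate over $(0,T)$, use $\|u\|_1=\int P_T$ and let $\eta\to0$. This gives
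\begin{equation}\label{energy}
2\int_0^T\!\!\int P_t|\nabla_a\xi_t^B|^2\,dx\,dt\le\int P_T\big(1-|\xi_T^B|^2\big)\le\delta_B(T).
\end{equation}
Set $\varphi(t)=t\int P_t|\nabla_a\xi_t^A|^2$. Integrating \eqref{energy} against $T^{-3/2}dT$, we find
\begin{equation}\label{phi}
\int_0^\infty\varphi(t)\,t^{-3/2}dt\le\int_0^\infty\delta_A(t)\,t^{-3/2}dt.
\end{equation}

\emph{Step 2.} Fix $t$ with $\varphi(4t)<\infty$, and write $\xi=\xi^A_{4t}$ and $\zeta_r=\xi^L_r$. We have
\begin{equation}\label{harnack}
P_r+t\,|\nabla P_r|^2/P_r\le C_dP_{4t},\qquad t\le r\le2t.
\end{equation}
Indeed, this holds for $\Phi$ in place of $P$, and $|\nabla P_r|^2/P_r\le(|\nabla\Phi_r|^2/\Phi_r)*|u|$ by the Cauchy--Schwarz inequality. Consider
\[
E(r)=\int P_r\big(1-|\zeta_r|^2+|\zeta_r-\xi|^2\big)=\|u\|_1+\int\big(P_r|\xi|^2-2\re\ip{e^{-rL}u}\xi\big).
\]
Test the equations of $P_r$ and $e^{-rL}u$ with $\chi_R|\xi|^2$ and $\chi_R\xi$, respectively. By \eqref{energy} and \eqref{harnack}, the function $|\nabla P_r|+P_r|\nabla_a\zeta_r|$ and its product with $|\nabla_a\xi|$ are integrable on $[t,2t]\times\R^d$. We may therefore let $R\to\infty$, and we obtain
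\[
E(s)-E(t)=2\re\int_t^s\!\!\int\ip{(\zeta_r-\xi)\nabla P_r+P_r\nabla_a\zeta_r}{\nabla_a\xi}\,dx\,dr,\qquad t\le s\le2t .
\]
Let $E^*=\sup_{[t,2t]}E$, which is finite. By \eqref{energy}, $\int_t^{2t}\int P_r|\nabla_a\zeta_r|^2\le E^*$. The Cauchy--Schwarz inequality and \eqref{harnack} now give $E^*\le E(t)+C_d(E^*\varphi(4t))^{1/2}$, and hence
\[
E(2t)^{1/2}\le E(t)^{1/2}+C_d\varphi(4t)^{1/2}.
\]
By the triangle inequality and \eqref{harnack},
\[
\big|E(r)^{1/2}-\delta_L(r)^{1/2}\big|^2\le\int P_r|\xi-\sigma|^2\le C_d\delta_A(4t),\qquad t\le r\le2t .
\]
We conclude that, for almost every $t>0$,
\[
\delta_L(2t)^{1/2}\le\delta_L(t)^{1/2}+C_d\big(\delta_A(4t)+\varphi(4t)\big)^{1/2}.
\]

\emph{Step 3.} Take norms in $L^2((0,\infty),t^{-3/2}dt)$. The norm of $\delta_L^{1/2}$ is finite by assumption, and the norm of the left-hand side is $2^{1/4}$ times as large. The first term on the right can thus be absorbed, and \eqref{deltaB} and \eqref{phi} complete the proof.
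\end{proof}

We come to the decomposition. Its existence and the measure bound are adaptations of the results in \cite{OSS,CJLL,He,BS}, and we include a proof. The additional information that we need is \eqref{loss}.

\begin{prop}\label{decomp}
Let $0<\alpha\le\frac12$, $f\in L^1\cap L^2$ and $\lambda>0$. Then $f=\mu+A^\alpha u$, where $u\in L^1\cap D(A^\alpha)$, $|\mu|\le\lambda$, and $\mu=\lambda u/|u|$ on $\Omega=\{u\ne0\}$. Put
\[
k=(-\Delta)^\alpha|u|,\qquad\gamma=|f|-|\mu|-k .
\]
Choose a measurable unit field $\sigma$ with $u=|u|\sigma$ and $A^\alpha u=-|A^\alpha u|\sigma$ on $\Omega^c$, and put $h=\re\ip{A^\alpha u}\sigma$.
\begin{enumerate}[\rm (i)]
\item On $\Omega^c$ we have $|A^\alpha u|\le-k$ and, if $\alpha=\frac12$, also $|L^{1/2}u|\le-k$.
\item $0\le h-k\le\gamma$, $\ \|\gamma\|_1=\|f\|_1-\|\mu\|_1$, and $\lambda|\Omega|+\int_{\Omega^c}|k|\le\|f\|_1$.
\item If $|f|\le2\lambda$, then
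\begin{equation}\label{loss}
|A^\alpha u-h\sigma|^2\le4\lambda\gamma,\qquad|A^\alpha u|^2-k^2\le4\lambda\gamma .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Write $T=A^\alpha$. By \eqref{dia} and subordination,
\begin{equation}\label{sub}
|e^{-sT}v|\le e^{-s(-\Delta)^\alpha}|v| .
\end{equation}

\emph{Step 1.} For $\eta>0$ let $j_\eta$ be the radial convex function on $\C^m$ which vanishes at $0$ and has gradient $\lambda z/\max\{|z|,\eta\}$. The coercive functional $\frac12\|T^{1/2}v\|_2^2+\int j_\eta(v)-\re(f,v)$ has a minimizer $u_\eta$. It satisfies
\[
Tu_\eta+\mu_\eta=f,\qquad\mu_\eta=\lambda u_\eta/\max\{|u_\eta|,\eta\}.
\]
By \eqref{sub} and Jensen's inequality, $\int j_\eta(e^{-sT}u_\eta)\le\int j_\eta(u_\eta)$. Differentiating at $s=0$ gives $\re(Tu_\eta,\mu_\eta)\ge0$, so that $\|Tu_\eta\|_2^2+\|\mu_\eta\|_2^2\le\|f\|_2^2$. Along a sequence $\eta\to0$, we thus have $u_\eta\to u$ weakly in $D(T)$ and $\mu_\eta\to\mu$ weakly in $L^2$, where $Tu+\mu=f$ and $|\mu|\le\lambda$.

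The vector $\mu_\eta(x)$ is the projection of $\lambda u_\eta(x)/\eta$ onto the ball of radius $\lambda$. Hence, for $g\in L^2$ with $|g|\le\lambda$,
\[
\re(u_\eta,g-f)+\|T^{1/2}u_\eta\|_2^2=\re(u_\eta,g-\mu_\eta)\le\frac\eta\lambda\re(\mu_\eta,g-\mu_\eta).
\]
By weak lower semicontinuity, $\re(u,g-\mu)\le0$. Take $g=\lambda u/|u|$ on a subset of $\Omega$ of finite measure and $g=\mu$ elsewhere. It follows that $\mu=\lambda u/|u|$ on $\Omega$. Since $\mu\in L^2$, we get $|\Omega|<\infty$ and $u\in L^1$.

\emph{Step 2.} By Lemma \ref{defect}, $k\in L^2$. For every unit field $\sigma'$ with $u=|u|\sigma'$, \eqref{sub} gives $\re\ip{e^{-sT}u-u}{\sigma'}\le e^{-s(-\Delta)^\alpha}|u|-|u|$. Divide by $s$ and let $s\to0$ to get $k\le\re\ip{Tu}{\sigma'}$. The same holds with $L^{1/2}$ in place of $T$ when $\alpha=\frac12$. As $\sigma'$ is arbitrary on $\Omega^c$, this proves (i), and also $k\le h$.

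In particular $k_+\in L^1$. Since $\int k\chi_R=\int|u|(-\Delta)^\alpha\chi_R=O(R^{-2\alpha})$, Fatou's lemma gives $k\in L^1$, and then $\int k=0$. Let $\phi=\re\ip f\sigma$. We have $h=\phi-\lambda$ on $\Omega$ and $h=-|f-\mu|$ on $\Omega^c$. In both cases $h\le|f|-|\mu|$, that is, $h-k\le\gamma$. Integrating $\gamma\ge0$ over $\R^d$ and over $\Omega$, and using $\int_\Omega k=\int_{\Omega^c}|k|$, we obtain the rest of (ii).

\emph{Step 3.} Let $|f|\le2\lambda$. The function $|Tu-h\sigma|^2=|Tu|^2-h^2$ vanishes on $\Omega^c$, and on $\Omega$ it equals $|f|^2-\phi^2\le4\lambda(|f|-\phi)$. Thus
\[
|Tu|^2-h^2\le4\lambda(|f|-|\mu|-h)\le4\lambda\gamma .
\]
Moreover, $k\le h\le\lambda$ gives $h^2-k^2\le2h(h-k)\le4\lambda(h-k)$. Adding this to the first inequality in the last display proves the second estimate in \eqref{loss}.
\end{proof}

\begin{cor}\label{iterate}
Let $0<\alpha\le\frac12$ and $0\ne f\in L^1\cap L^\infty$. Put $f_0=f$ and $\lambda_j=2^{-j}\|f\|_\infty$. For $j\ge1$ let $f_{j-1}=f_j+A^\alpha u_j$ be the decomposition of $f_{j-1}$ at level $\lambda_j$, with associated $\Omega_j$, $k_j$ and $\gamma_j$. Then \eqref{loss} applies at every step, $|A^\alpha u_j|\le3\lambda_j$, and $M=\sup_j\lambda_j\one_{\Omega_j}$ satisfies $\|M\|_{1,\infty}\le2\|f\|_1$. Moreover,
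\[
f=\sum_{j\ge1}A^\alpha u_j\ \text{ in }L^2,\qquad\sum_{j\ge1}\|\gamma_j\|_1\le\|f\|_1 .
\]
\end{cor}

\begin{proof}
We have $|f_{j-1}|\le2\lambda_j$ and $\|\gamma_j\|_1=\|f_{j-1}\|_1-\|f_j\|_1$. In particular $\|f_j\|_1\le\|f\|_1$, so $\|f_j\|_2^2\le\lambda_j\|f\|_1\to0$. Finally, $|\{M>s\}|\le\sum_{\lambda_j>s}\|f\|_1/\lambda_j\le2\|f\|_1/s$.
\end{proof}

\section{Maximal inequalities in \texorpdfstring{$L^p(\R^d;\C^m)$}{Lp}}\label{sec4}

Suppose that $\|V(\eps+A)^{-1}f\|_p\le N\|f\|_p$ for all $\eps>0$ and all bounded $f$ with compact support. By density and Fatou's lemma, $\|Vu\|_p\le N\|(\eps+A_p)u\|_p$ on $D(A_p)$. Letting $\eps\to0$ gives the two maximal inequalities with constants $N$ and $1+N$. So it suffices to estimate $V(\eps+A)^{-1}$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{reduce} we may take $V$ regular. From $(\kappa\lambda_V-V)(V-\lambda_V)\ge0$ we get
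\[
2\sqrt\kappa\,\lambda_V|V\xi||\xi|\le|V\xi|^2+\kappa\lambda_V^2|\xi|^2\le(\kappa+1)\lambda_V\ip{V\xi}\xi,\qquad\xi\in\C^m .
\]
This is the classical Kantorovich inequality $|V\xi||\xi|\le c_\kappa\ip{V\xi}\xi$. Lemma \ref{diss} then yields
\begin{equation}\label{L1}
\int_0^\infty\|Ve^{-tA}f\|_1\,dt\le c_\kappa\|f\|_1,
\end{equation}
and in particular $\|VA^{-1}f\|_1\le c_\kappa\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \cite[Theorem 1.1]{AB}, $b_q$ is finite and bounded in terms of $d$, $q$ and $[\lambda_V]_{B_q}$. The norm of $V(\eps+A)^{-1}$ is at most $\kappa b_q$ on $L^q$, by \eqref{dia}, and at most $\kappa^{1/2}$ on $L^1$, by (a). The number $\theta$ is an affine function of $1/p$, and it equals $\frac12$ at $r=2q/(q+1)$. By the Riesz--Thorin theorem, it remains to bound the norm on $L^r$ by $(\kappa b_q)^{1/2}$.

Let $f$ be bounded with compact support, and put
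\[
g=|f|^{r/q},\qquad u=(\eps+A)^{-1}f,\qquad h=(\eps+H)^{-1}g,\qquad\xi=u/(h+\eta).
\]
Since $|f|$ is bounded by a multiple of $g$, $|u|$ is bounded by a multiple of $h$. Identity \eqref{ground}, for the potential $V+\eps$, gives
\[
2\re(f,\xi)-\int g|\xi|^2\ge2\int(h+\eta)\ip{(V+\eps)\xi}\xi-\int(\lambda_V+\eps)h|\xi|^2\ge\int\frac{\ip{Vu}u}{h+\eta}.
\]
The left-hand side is at most $\int_{\{g>0\}}|f|^2/g=\|f\|_r^r$. Let $\eta\to0$. Since $|Vu|^2\le\kappa\lambda_V\ip{Vu}u$ and $\frac2r=\frac1q+1$, H\"older's inequality yields
\[
\|Vu\|_r^2\le\kappa\|\lambda_Vh\|_q\int_{\{h>0\}}\frac{\ip{Vu}u}h\le\kappa b_q\|f\|_r^{r/q+r}=\kappa b_q\|f\|_r^2.\qedhere
\]
\end{proof}

The lower bounds come from potentials which oscillate rapidly. Put
\[
\ell=\frac{\kappa+1}{2\kappa},\qquad\omega_\pm=\frac{e_1\pm\sqrt\kappa\,e_2}{\sqrt{\kappa+1}},\qquad W_\pm=\ell\big(I+(\kappa-1)\omega_\pm\omega_\pm^{T}\big).
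\]
Let $W_\kappa$ be the $1$-periodic function equal to $W_+$ on $[0,\frac12)$ and to $W_-$ on $[\frac12,1)$. Its eigenvalues are $\ell$ and $\kappa\ell$, and direct computation gives
\begin{equation}\label{Wk}
\int_0^1W_\kappa(t)e_1\,dt=e_1,\qquad|W_\kappa e_1|=c_\kappa,\qquad|W_\kappa^\alpha e_1|\ge\frac{(\kappa\ell)^\alpha}{\sqrt{\kappa+1}}\ge\tfrac12\kappa^{\alpha-\frac12}\quad(\tfrac12\le\alpha\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(a) and (b)]
(a) Let $V_n(x)=W_\kappa(nx_1)$ and $f=|B(r)|^{-1}\one_{B(r)}$. Put $u_n=(-\Delta+V_n)^{-1}(fe_1)$ and $u=(1-\Delta)^{-1}f$, so that $\|f\|_1=\|u\|_1=1$. Lemma \ref{oscillate} and \eqref{Wk} give $\liminf\|V_nu_n\|_1\ge c_\kappa$. Next, $\Delta u_n=V_nu_n-fe_1$, so
\[
\liminf_n\|\Delta u_n\|_1\ge\liminf_n\Big(1+\|V_nu_n\|_1-2\int_{B(r)}|V_nu_n|\Big)\ge1+c_\kappa-2\kappa\int_{B(r)}u .
\]
The last integral is at most the integral over $B(2r)$ of the kernel of $(1-\Delta)^{-1}$. It therefore tends to $0$ with $r$.

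(b) For the same potentials, $\lambda_{V_n}$ is constant and $\liminf\|V_nu_n\|_p\ge c_\kappa\|u\|_p$. So the exponent is at least $\frac12$.

Now fix $0<s<1/q$, and let $w(t)=\operatorname{dist}(t,\mathbb Z)^{-s}$, which belongs to $B_q$. Let $E=\{t:\operatorname{dist}(t,\mathbb Z)<\frac12\kappa^{-1/(1-s)}\}$, and put $\tilde w=\kappa w$ on $E$ and $\tilde w=w$ elsewhere. Take $W=c\operatorname{diag}(\tilde w,w,\dots,w)$, where $c\int_0^1\tilde w=1$. Since $\int_{E\cap(0,1)}\kappa w=\int_0^1w$, H\"older's inequality gives
\[
\|We_1\|_{L^p(0,1)}\ge|E\cap(0,1)|^{-1/p'}\int_{E\cap(0,1)}c\tilde w\ge\tfrac12\kappa^{\frac1{(1-s)p'}}.
\]
The potentials $W(nx_1)$ belong to $\cV_\kappa$, and the $B_q$-constant of their smallest eigenvalue is $[w]_{B_q}$ for all $n$ and $\kappa$. By Lemma \ref{oscillate}, the exponent is at least $1/((1-s)p')$. This tends to $q'/p'$ as $s\uparrow1/q$.
\end{proof}

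\section{First-order Riesz transform}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemma \ref{reduce} we may take $V$ regular. Write $S=L^{1/2}A^{-1/2}$, and let $0\ne f\in L^1\cap L^\infty$. Both $S$ and $\nabla_aA^{-1/2}$ are contractions on $L^2$.

\emph{Step 1: weak type.} Apply Proposition \ref{decomp} with $\alpha=\frac12$. Then $\|\mu\|_2^2\le\lambda\|f\|_1$, and $\nabla_aA^{-1/2}f=\nabla_aA^{-1/2}\mu$ on $\Omega^c$. As in \cite{OSS},
\[
|\{|\nabla_aA^{-1/2}f|>\lambda\}|\le|\Omega|+\lambda^{-2}\|\mu\|_2^2\le2\|f\|_1/\lambda .
\]
Since $Sf=S\mu+L^{1/2}u$, parts (i) and (ii) of the same proposition give
\[
|\{|Sf|>2\lambda\}|\le|\Omega|+\lambda^{-1}\int_{\Omega^c}|k|+\lambda^{-2}\|\mu\|_2^2\le2\|f\|_1/\lambda .
\]
The bounds $C/(p-1)$ follow from Lemma \ref{interp} with $r=\infty$.

\emph{Step 2: one level.} Suppose that $|f|\le2\lambda$ in Proposition \ref{decomp}, and put $z=A^{1/2}u-L^{1/2}u$. Define $\nu_A$ and $\nu_L$ as in Proposition \ref{compare}. Then $\nu_A=h-k\le\gamma$. Also $\nu_L\in L^1$, because $|\Omega|<\infty$ and $\nu_L\le2|k|$ on $\Omega^c$. Hence
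\[
\|\nu_A\|_1+\|\nu_L\|_1\le C_d\|\gamma\|_1 .
\]
We have $\|L^{1/2}u\|_2\le\|A^{1/2}u\|_2$, $\re\ip z\sigma=\nu_A-\nu_L$ and $|h|\le3\lambda$. Together with \eqref{loss}, these give
\begin{align*}
\|z\|_2^2&\le2\re(z,A^{1/2}u)=2\int h(\nu_A-\nu_L)+2\re(z,A^{1/2}u-h\sigma)\\
&\le C_d\lambda\|\gamma\|_1+4\|z\|_2(\lambda\|\gamma\|_1)^{1/2}.
\end{align*}
Thus $\|z\|_2^2\le C_d\lambda\|\gamma\|_1$. On $\Omega^c$ we have $|B^{1/2}u|\le-k$ for $B\in\{A,L\}$, so
\[
|B^{1/2}u-k\sigma|^2\le2k^2-2k(k+\nu_B)=2|k|\nu_B .
\]
Hence $|z|^2\le4|k|(\nu_A+\nu_L)$ on $\Omega^c$. Define $J=|z|^2/\lambda$ on $\Omega$ and $J=4(\nu_A+\nu_L)$ on $\Omega^c$. We have shown that
\begin{equation}\label{onelevel}
|z|^2\le(\lambda\one_\Omega+|k|\one_{\Omega^c})\,J,\qquad\|J\|_1\le C_d\|\gamma\|_1 .
\end{equation}

\emph{Step 3: summation over the levels.} Apply \eqref{onelevel} at each step of Corollary \ref{iterate}, and put $m_j=\lambda_j\one_{\Omega_j}+|k_j|\one_{\Omega_j^c}$. Since $f-Sf=\sum_jz_j$ in $L^2$,
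\[
|f-Sf|^2\le\Big(\sum_jm_j\Big)\Big(\sum_jJ_j\Big),\qquad\Big\|\sum_jJ_j\Big\|_1\le C_d\|f\|_1 .
\]
We claim that $\sum_jm_j\le4M+\sum_j\gamma_j$. Outside $\Omega_j$ we have $m_j=|f_j|-|f_{j-1}|+\gamma_j$. Given $x$, let $i$ be the first index with $x\in\Omega_i$, so that $M(x)=\lambda_i$. The sum over $j<i$ telescopes and is at most $2\lambda_i+\sum_{j<i}\gamma_j$. For $j\ge i$ we use $m_j\le\lambda_j+\gamma_j$. If there is no such $i$, the whole sum telescopes, and $|f_j|\to0$. This proves the claim.

It follows that $\|\sum_jm_j\|_{1,\infty}\le C\|f\|_1$. By \eqref{lorentz}, $\|f-Sf\|_{1,2}\le C_d\|f\|_1$. Since $L^1$ embeds into $L^{1,2}$, this proves \eqref{S-end}. Lemma \ref{interp} with $r=q=2$ then gives $\|S\|_{p\to p}\le C_d(p')^{1/2}$.

\emph{Step 4: finite $\kappa$.} Here we follow \cite{Dz1}. Let $u=A^{-1/2}f$. Duhamel's formula gives $\|e^{-tL}u-e^{-tA}u\|_1\le\int_0^t\|Ve^{-sA}u\|_1ds$. By \eqref{sqrt} and \eqref{L1},
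\begin{align*}
\|f-Sf\|_1&\le\frac1{\sqrt\pi}\int_0^\infty\|Ve^{-sA}u\|_1\frac{ds}{\sqrt s}\le\frac1\pi\int_0^\infty\!\!\int_0^\infty\|Ve^{-(s+r)A}f\|_1\frac{dr\,ds}{\sqrt{rs}}\\
&=\int_0^\infty\|Ve^{-tA}f\|_1dt\le c_\kappa\|f\|_1 .
\end{align*}
By interpolation, $\|S\|_{p\to p}\le1+c_\kappa\le2\sqrt\kappa$ for $1\le p\le2$. This completes the proof of \eqref{S-p}.
\end{proof}

For the lower bound we use a potential which slowly rotates the solution while absorbing little of its mass.

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
In this proof $c,C>0$ depend only on $d$. We take $m=2$; for larger $m$, add the block $\lambda_VI_{m-2}$. Identify $\R^2$ with the complex plane and, for small $\omega>0$, let $\sigma=|x|^{i\omega}$ and $\tau=i\sigma$. In the orthonormal frame $(\sigma,\tau)$ of $\R^2$, define
\[
V=\frac{d-2}{|x|^2}\begin{pmatrix}2\omega^2&\omega\\ \omega&1\end{pmatrix}.
\]
The displayed matrix has determinant $\omega^2$ and trace at most $3$, so $V\in\cV_{9/\omega^2}$. Since $\Delta\sigma=|x|^{-2}((d-2)\omega\tau-\omega^2\sigma)$, we have
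\[
(-\Delta+V)\sigma=(2d-3)\omega^2|x|^{-2}\sigma .
\]

\emph{Step 1.} Let $f=\Phi_1\sigma$ and $f_t=e^{-tA}f$. Then $f_t$ is $\R^2$-valued and $|f_t|\le\Phi_{1+t}$. Test the equation of $f_t$ with $\chi_R\sigma\in D(\fa)$. Hardy's inequality justifies integration by parts at the origin, and the terms containing derivatives of $\chi_R$ are $O(R^{-2})$. In the limit,
\[
1-\int\ip{f_t}\sigma\le C\omega^2\int_0^t\!\!\int\Phi_{1+s}|x|^{-2}dx\,ds\le C\omega^2\log(1+t).
\]
Therefore
\begin{equation}\label{close}
\int\frac{|f_t-\Phi_{1+t}\sigma|^2}{\Phi_{1+t}}\le2-2\int\ip{f_t}\sigma\le C\omega^2\log(1+t).
\end{equation}

\emph{Step 2.} The classical formula for the fractional Laplacian of a power gives
\[
(-\Delta)^{1/2}|x|^{i\omega}=\frac{2\,\Gamma(\frac{1-i\omega}2)\Gamma(\frac{d+i\omega}2)}{\Gamma(\frac{-i\omega}2)\Gamma(\frac{d-1+i\omega}2)}\,|x|^{i\omega-1}=\big(-ic\omega+O(\omega^2)\big)|x|^{i\omega-1}.
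\]
For small $\omega$, the field $\psi=(-\Delta)^{1/2}\tau$ thus satisfies $|\psi|\le C\omega/|x|$ and $\ip\psi\sigma\ge c\omega/|x|$. By \eqref{close} and the Cauchy--Schwarz inequality,
\[
\int\ip{f_t}\psi\ge\omega(1+t)^{-1/2}\big(c-C\omega\sqrt{\log(1+t)}\big).
\]
Let $N\ge1$, $R=e^N$ and
\[
u=(R^{-2}+A)^{-1/2}f=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t/R^2}f_t\,dt .
\]
Then $\int\ip u\psi\ge c\omega N-C\omega^2N^{3/2}$ and $\|u\|_1\le R$. By scaling, $|(-\Delta)^{1/2}((1-\chi_R)\tau)|\le C/R$. Choose $N=c_0\omega^{-2}$, with $c_0\in(0,1)$ small and depending only on $d$. For small $\omega$ we obtain
\[
\int\ip{(-\Delta)^{1/2}u}{\chi_R\tau}\ge c/\omega-C .
\]

If $9\omega^{-2}\le\min\{\kappa,p'\}$, then $V\in\cV_\kappa$ and $\|\chi_R\|_{p'}\le Ce^{Nd/p'}\le C$, while $\|f\|_p\le1$. This proves the lower bound when $\min\{\kappa,p'\}$ is large or infinite. Otherwise it suffices to take $V=0$, for which the norm is at least $1$.

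Finally, suppose that \eqref{S-end} held on $\cV_\infty$ with an index $r\in[1,2)$. Lemma \ref{interp} would give the bound $O((p-1)^{-1/r'})$ as $p\to1$, contrary to what we have just proved.
\end{proof}

\begin{rem}
For $d\ge2$, neither first-order transform is bounded in general when $p>2$. The following is a variant of Shen's example \cite{Shen}. Write $x=(x',x'')$ with $x'\in\R^2$, and let $s=1-2/p$ and $V=|x'|^{s-2}$. The function $\phi=\sum_{n\ge0}(|x'|^s/s^2)^n/(n!)^2$ solves $\Delta\phi=V\phi$. If $u$ is $\phi$ multiplied by a cutoff in $x'$ and a cutoff in $x''$, then $u$ and $Hu$ are bounded with compact support. Hence $H^{1/2}u\in L^p$, while $\nabla u\notin L^p$.
\end{rem}

\section{Zero-order Riesz transform}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}(d)]
By Lemma \ref{reduce} we may take $V$ regular. Let $0\ne f\in L^1\cap L^\infty$.

\emph{Step 1: \eqref{V-end} for $\alpha\le\frac12$.} We use Corollary \ref{iterate}. Let $G_j$ be the function which Lemma \ref{defect} associates with $u_j$. By \eqref{loss}, $\|G_j\|_1\le4\lambda_j\|\gamma_j\|_1$. Thus $J=\sum_jG_j/\lambda_j$ satisfies $\|J\|_1\le4\|f\|_1$, and
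\[
|V^\alpha u_j|\le C_\alpha\big(\lambda_j^{1/2}J^{1/2}+\lambda_j^{1-\alpha}J^\alpha\big)\one_{\Omega_j}.
\]
At a given point only the indices with $\lambda_j\le M$ contribute. Summing the geometric series, we get
\[
|V^\alpha A^{-\alpha}f|\le C_\alpha\big(M^{1/2}J^{1/2}+M^{1-\alpha}J^\alpha\big)\le C_\alpha(M+J)^{1-\alpha}J^\alpha .
\]
Now apply \eqref{lorentz}.

\emph{Step 2: \eqref{V-end} for $\alpha>\frac12$.} We argue in the manner of Hedberg \cite{Hedberg}. Let $\kappa<\infty$, and put
\[
\beta=2\alpha-1,\qquad f_t=e^{-tA}f,\qquad I=\int_0^\infty|f_t|\,dt,\qquad M=\sup_{t>0}\frac1t\int_0^te^{s\Delta}|f|\,ds .
\]
Hopf's maximal ergodic theorem gives $\|M\|_{1,\infty}\le\|f\|_1$. By Fubini's theorem and \eqref{dia},
\[
\int_0^\infty t^{\beta-1}|f_t|\,dt\le(1-\beta)\int_0^\infty t^{\beta-2}\min\{tM,I\}\,dt=\beta^{-1}M^{1-\beta}I^\beta .
\]
With $J_f$ as in Lemma \ref{diss}, we have $\lambda_VI\le J_f$. The Cauchy--Schwarz inequality then gives
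\begin{align*}
\Gamma(\alpha)|V^\alpha A^{-\alpha}f|&\le(\kappa\lambda_V)^{\beta/2}\int_0^\infty t^{\alpha-1}|V^{1/2}f_t|\,dt\\
&\le(\kappa\lambda_V)^{\beta/2}J_f^{1/2}\Big(\int_0^\infty t^{\beta-1}|f_t|\,dt\Big)^{1/2}\le\beta^{-1/2}\kappa^{\alpha-\frac12}M^{1-\alpha}J_f^\alpha .
\end{align*}
Lemma \ref{diss} and \eqref{lorentz} complete the proof of \eqref{V-end}.

\emph{Step 3: \eqref{V-p}.} As in \cite{KW,ALLOR}, consider $T_z=V^zA^{-z}$. On $L^2$ this family is bounded and strongly continuous for $0\le\re z\le1$, and analytic in the interior. For $s\in\R$ and $2\le r<\infty$,
\[
\|T_{is}\|_{r\to r}\le Cre^{2|s|},\qquad\|T_{\frac12+is}\|_{2\to2}\le1,\qquad\|T_{1+is}\|_{1\to1}\le\frac{c_\kappa}{|\Gamma(1+is)|}\le\sqrt\kappa\,e^{2|s|}.
\]
The first bound is Lemma \ref{imag}, the second follows from the definition of $\fa$, and the third follows from \eqref{L1}. Apply Stein's interpolation theorem \cite{Stein} to $e^{z^2}T_z$. No dependence on $m$ arises, since its proof applies unchanged to test functions of the form $|g|^{c_1z+c_2}g/|g|$.

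For $\alpha\ge\frac12$, the last two bounds give $\|T_\alpha\|_{1/\alpha\to1/\alpha}\le C\kappa^{\alpha-1/2}$. For $\alpha<\frac12$ and $2\le p<1/\alpha$, use the first two with $r=(1-2\alpha)p/(1-\alpha p)$. This gives
\[
\|T_\alpha\|_{p\to p}\le Cr^{1-2\alpha}\le C_\alpha(1-\alpha p)^{2\alpha-1}.
\]
So \eqref{V-p} holds for $p\ge q:=\min\{2,1/\alpha\}$. For $1<p\le q$ it follows from \eqref{V-end} and Lemma \ref{interp} with $r=1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(d)]
In this proof $c>0$ depends only on $d$ and $\alpha$.

\emph{Step 1.} For a bounded scalar $v\ge0$, let $H=-\Delta+v$ and $\mathcal N(v)=\|v^\alpha H^{-\alpha}\|_{p\to p}$. By monotone convergence, we may compute with $H^{-\alpha}F=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-tH}F\,dt$ for $F\ge0$.

The number $\mathcal N(v)$ does not decrease when we add variables on which $v$ does not depend. To see this, tensor both test functions with $\one_{B(R)}$ in the new variables, and use that $(e^{t\Delta}\one_{B(R)},\one_{B(R)})/|B(R)|\to1$ as $R\to\infty$. So it suffices to work in dimensions $2$ and $3$.

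Let $E_t=\{\sqrt t<|x|<2\sqrt t\}$. There is $c_0>0$ such that $e^{t\Delta}\one_{E_t}\ge2c_0$ on $B(1)$ for all $t\ge1$. For $N\ge1$ put $F_N=|x|^{-2\alpha}\one_{\{1<|x|<e^N\}}$. We claim that
\begin{equation}\label{low}
\int_0^{e^{2N}}e^{s\Delta}v\,ds\le c_0\ \text{ on }B(1)\quad\Longrightarrow\quad H^{-\alpha}F_N\ge cN\ \text{ on }B(1).
\end{equation}
Indeed, for $1\le t\le e^{2N}/4$, Duhamel's formula gives $e^{-tH}\one_{E_t}\ge e^{t\Delta}\one_{E_t}-\int_0^te^{s\Delta}v\,ds\ge c_0$ on $B(1)$. Since $F_N\ge(4t)^{-\alpha}\one_{E_t}$, the claim follows by integration in $t$.

\emph{Step 2.} In $\R^3$ take $v=c_0N^{-1}|x|^{-2}\one_{\{1<|x|<e^N\}}$. Its Newtonian potential equals $c_0$ on $B(1)$, and $v^\alpha=(c_0/N)^\alpha F_N$. By \eqref{low},
\[
\int_{B(e^N)}v^\alpha H^{-\alpha}\one_{B(1)}=\int_{B(1)}H^{-\alpha}(v^\alpha)\ge cN^{1-\alpha}.
\]
For $N\le p'$, the norm $\|\one_{B(e^N)}\|_{p'}$ is bounded by an absolute constant. Therefore
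\begin{equation}\label{low1}
\sup_v\mathcal N(v)\ge c(p-1)^{\alpha-1}.
\end{equation}
By Lemma \ref{interp}, this shows that the index in \eqref{V-end} cannot be lowered. If $\alpha>\frac12$, apply Lemma \ref{oscillate} to the potentials $v(x)W_\kappa(nx_1)\in\cV_\kappa$. By \eqref{Wk}, the lower bound \eqref{low1} is multiplied by $\frac12\kappa^{\alpha-1/2}$. This settles the case $\alpha\ge\frac12$, $p\le1/\alpha$, where $\kappa=\infty$ follows by letting $\kappa\to\infty$.

\emph{Step 3.} Let $\alpha<\frac12$. For $p\le2$, \eqref{low1} suffices. For $2\le p\le1/\alpha$, take $v=c_0(2N)^{-1}\one_{B(1)}$ in $\R^2$. Since $e^{s\Delta}\one_{B(1)}\le\min\{1,1/(4s)\}$, \eqref{low} applies and gives $\|v^\alpha H^{-\alpha}F_N\|_p\ge cN^{1-\alpha}$. If $N(1-\alpha p)\le1$, then $\|F_N\|_p^p\le2\pi e^2N$ and $N^{1/p}\le2N^\alpha$. Hence $\mathcal N(v)\ge cN^{1-2\alpha}$ for all such $N$, which is the required bound.

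Finally, let $\alpha\in(0,1)$ and $\alpha p>1$. Apply Lemma \ref{oscillate} with $v=1$ and with $W=\eta^{-1}\one_{(0,\eta)}I$ on $(0,1)$. Then $\|W^\alpha e_1\|_{L^p(0,1)}=\eta^{1/p-\alpha}$, which tends to $\infty$ as $\eta\to0$.
\end{proof}

\appendix
\section{Basic results}

\subsection{Weakly convergent potentials}
In this subsection $a=0$, and $A_n=-\Delta+V_n$ with $V_n\in\cV_\infty$.

\begin{lemma}\label{weak}
If $V_n\to V$ weakly in $L^1(B(R))$ for every $R$, then $A_n\to A$ in the strong resolvent sense.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$ and $u_n=(1+A_n)^{-1}f$. Then $|u_n|\le(1-\Delta)^{-1}|f|\in L^2\cap L^\infty$, and $\|u_n\|_{H^1}^2+\int\ip{V_nu_n}{u_n}\le\|f\|_2^2$. So every subsequence has a further subsequence which converges to some $u$ weakly in $H^1$, almost everywhere and in $L^2$.

By the Dunford--Pettis theorem, $(V_n)$ is uniformly integrable on balls. Egorov's theorem then gives $\int_{B(R)}\ip{V_nu_n}{u_n}\to\int_{B(R)}\ip{Vu}u$, and $\int\ip{V_nu_n}\phi\to\int\ip{Vu}\phi$ for $\phi\in C_c^\infty$. Thus $u\in D(\fa)$ and $\fa(u,\phi)+(u,\phi)=(f,\phi)$ on a core. Hence $u=(1+A)^{-1}f$.
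\end{proof}

\begin{lemma}\label{oscillate}
Let $W\in L^1_{\rm loc}(\R;\R^{m\times m})$ be $1$-periodic, symmetric and nonnegative, with $\int_0^1We_1=e_1$. Let $v\ge0$ be bounded and $V_n(x)=v(x)W(nx_1)$. For scalar $f\in L^1\cap L^\infty$, $\eps>0$ and $0<\alpha\le1$, put
\[
u_n=(\eps+A_n)^{-\alpha}(fe_1),\qquad u=(\eps-\Delta+v)^{-\alpha}f .
\]
Then $u_n\to ue_1$ in $L^2$ and, for $1\le p<\infty$,
\[
\liminf_n\|V_n^\alpha u_n\|_p\ge\|W^\alpha e_1\|_{L^p(0,1)}\|v^\alpha u\|_p .
\]
One may take $\eps=0$ if the $V_n$ have a common positive lower bound.
\end{lemma}

\begin{proof}
The potentials $V_n$ converge weakly to $v\int_0^1W$, so the first assertion follows from Lemma \ref{weak}. As $(u_n)$ is bounded in $L^\infty$, it also converges in $L^p(B(R))$. On the set $\{x\in B(R):\|W(nx_1)\|\le R\}$ we may therefore replace $u_n$ by $ue_1$. Periodic averaging gives
\[
\liminf_n\|V_n^\alpha u_n\|_p^p\ge\int_0^1|W^\alpha e_1|^p\one_{\{\|W\|\le R\}}\,dt\int_{B(R)}|v^\alpha u|^p .
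\]
Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{sharp}]
The class $\cV_\kappa$ is closed in the Fr\'echet space $L^1_{\rm loc}$. The norm in question is a translation invariant function of $V$. It is lower semicontinuous by Lemma \ref{weak}, together with Fatou's lemma in the case of $V^\alpha$ and weak convergence in $L^2$ in the case of $L^{1/2}$.

Suppose that it is finite everywhere on $\cV_\kappa$. By Baire's theorem it is bounded on a nonempty open set. This set contains all elements of $\cV_\kappa$ which agree with some $V_0$ on some ball. Given $V\in\cV_\kappa$, consider the potential equal to $V_0$ on that ball and to $V(\cdot-ne_1)$ outside it. Translated back, these potentials converge to $V$ in $L^1_{\rm loc}$. Hence the same bound holds for $V$, and the supremum is finite.
\end{proof}

\subsection{Imaginary powers}
The next lemma is an instance of the transference method of Coifman and Weiss \cite{CW}. We give the proof because we need a constant independent of $d$ and $m$.

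\begin{lemma}\label{imag}
If $V$ is regular, then $A^{is}$ has norm at most $Cre^{2|s|}$ on $L^r$, for $2\le r<\infty$ and $s\in\R$.
\end{lemma}

\begin{proof}
Write $A=\eps+A_0$, where $\eps>0$ and the potential of $A_0$ is nonnegative. Fix $h>0$. By \eqref{dia}, $Q=e^{-hA_0}$ has a kernel $\Phi_h(x-y)K(x,y)$, where $K(x,y)$ is a contraction of $\C^m$. Let $(b_n)_{n=0}^{n_0}$ be a sequence whose convolution operator on $\ell^r(\mathbb Z)$ has norm $\beta$. We first show that $\sum b_nQ^n$ has norm at most $\beta$ on $L^r$.

Give $(\R^d)^{N+1}$ the measure $dx_0\prod_{k=1}^N\Phi_h(x_{k-1}-x_k)dx_k$, whose marginals are Lebesgue measure. Let $U_k$ be the unitary operator on $(\C^m)^{N+1}$ which acts on the summands $0$ and $k$ as
\[
\begin{pmatrix}K&(1-KK^*)^{1/2}\\(1-K^*K)^{1/2}&-K^*\end{pmatrix},\qquad K=K(x_{k-1},x_k),
\]
and as the identity on the others. Identify $\C^m$ with the summand $0$, let $\Pi$ be the projection onto it, and put $F_k=U_1\cdots U_kf(x_k)$. Then $|F_k|=|f(x_k)|$, and $Q^nf(x_k)$ is the conditional expectation of $\Pi(U_1\cdots U_k)^*F_{k+n}$ given $x_k$.

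By the Marcinkiewicz--Zygmund theorem, convolution with $(b_n)$ has the same norm $\beta$ on Hilbert space valued sequences. Jensen's inequality and summation over $0\le k\le N-n_0$ give
\[
(N-n_0+1)\Big\|\sum b_nQ^nf\Big\|_r^r\le\beta^r(N+1)\|f\|_r^r .
\]
Letting $N\to\infty$ proves the assertion.

Now let $b\in L^1(0,\infty)$ have compact support, and take $b_n=\int_0^\infty b(t)(1-|t/h-n|)_+dt$. Convolution with $(b_n)$ is the compression of convolution with $b$ to step functions of mesh $h$. Letting $h\to0$, we see that the norm of $\int_0^\infty b(t)e^{-tA_0}dt$ is at most that of convolution with $b$ on $L^r(\R)$. By approximation this holds for all $b\in L^1(0,\infty)$.

For $b(t)=t^{z-1}e^{-\eps t}/\Gamma(z)$ with $\re z>0$, the operator is $A^{-z}$ and the multiplier is $(\eps+i\xi)^{-z}$. The Mikhlin theorem \cite[Theorem 6.2.7]{Grafakos} bounds its norm by $Cr(1+|z|)\eps^{-\re z}e^{\pi|\operatorname{Im}z|/2}$. Let $\re z\to0$.
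\end{proof}

\subsection{An interpolation result}
We need the Marcinkiewicz theorem with the gain that comes from a Lorentz endpoint.

\begin{lemma}\label{interp}
Let $1<q\le2$ and $1\le r\le\infty$. Suppose that a linear operator $T$ satisfies $\|Tf\|_{1,r}\le\|f\|_1$ and $\|Tf\|_q\le\|f\|_q$ on $L^1\cap L^\infty$. Then $\|Tf\|_p\le C_q(p-1)^{-1/r'}\|f\|_p$ for $1<p\le q$.
\end{lemma}

\begin{proof}
By the Riesz--Thorin theorem we may assume $p\le(1+q)/2$. Put $b=e^{1/(p-1)}$, so that $b^{p-1}=e$ and $b^{p-q}\le e^{-1}$. For $k\in\mathbb Z$, split $f$ according to whether $|f|>b^k$ or not. H\"older's inequality for the first part and Chebyshev's inequality for the second give
\[
\int_{b^k}^{b^{k+1}}s^{p-1}|\{|Tf|>2s\}|\,ds\le\frac{e^{k+1}}{(p-1)^{1/r'}}\int_{\{|f|>b^k\}}|f|+\frac{b^{k(p-q)}}{q-p}\int_{\{|f|\le b^k\}}|f|^q .
\]
For $t>0$ we have $\sum_{b^k<t}e^{k+1}\le Ct^{p-1}$ and $\sum_{b^k\ge t}b^{k(p-q)}\le Ct^{p-q}$. Summing over $k$ yields $\|Tf\|_p^p\le C_q(p-1)^{-1/r'}\|f\|_p^p$, which implies the assertion.
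\end{proof}

\end{document}
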